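\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\cof}{cof}

\title[Common polytopal fundamental domains]{Classification of Lattice Pairs with a Common Polytopal Fundamental Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Two lattices $L,M\subset\R^d$ of equal covolume always have a common measurable fundamental domain. We determine when it can be chosen to be a finite union of polytopes. There is a single obstruction, which lies in a quotient of $\Lambda^d(L+M)$. In the plane we express it through eigenvalues of $2\times2$ matrices. For example, $\Z^2$ and its rotation by $\theta$ have such a domain if and only if $1,\cos\theta,\sin\theta$ are linearly dependent over $\Q$.
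\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A measurable set $E\subset\R^d$ is a fundamental domain of a lattice $L$ if its translates by $L$ cover almost every point exactly once. Sets that are fundamental domains of several lattices at once appear in the Steinhaus tiling problem and in time-frequency analysis. If $E$ is a fundamental domain of both $L$ and $M$, then translating $\one_E$ by $L$ and modulating it by the dual of $M$ gives an orthogonal Gabor basis of $L^2(\R^d)$.

Kolountzakis \cite{K} constructed common fundamental domains for lattices of equal covolume whose duals have a direct sum. Han and Wang \cite{HW} proved that any two lattices of equal covolume have one. Grepstad and Kolountzakis \cite{GK} showed that it can be taken to be bounded. The next question is when it can be taken to be \emph{polytopal}, that is, a finite union of convex polytopes.

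This is a scissors congruence problem in which only translations from the group $\Gamma=L+M$ are allowed. Equidecomposability under a proper group of translations was studied by Grepstad and Lev \cite{GL} using invariants of Hadwiger type. Lev and Liu \cite{LL} proved that these invariants and the volume are complete when the group is a lattice. Etkind, Grepstad, Kolountzakis and Lev \cite{EGKL} treat dense groups. They obtain decompositions with measurable pieces, and show that polytopal pieces cannot be expected in general in dimension at least two.\footnote{We describe \cite{GK} and \cite{EGKL} from memory, and none of our proofs depends on them. As we recall it, an early version of \cite{GK} asserted a polytopal domain for every pair of lattices. Corollary \ref{intro:examples} rules this out. We do not claim priority for the mere existence of a pair without such a domain.}

In this paper we give a necessary and sufficient condition in every dimension $d\geq2$. Our approach is as follows.
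\begin{enumerate}
\item A positively oriented basis $u_1,\dots,u_d$ of $L$ defines $\omega_L=u_1\wedge\dots\wedge u_d\in\Lambda^d\Gamma$, which does not depend on the basis. All exterior powers are taken over $\Z$.
\item A wedge $\gamma_1\wedge\dots\wedge\gamma_d$ is \emph{degenerate} if the vectors $\gamma_i\in\Gamma$ are linearly dependent over $\R$. The degenerate wedges generate a subgroup $D(\Gamma)\subset\Lambda^d\Gamma$.
\item The group $\Lambda^d\Gamma$ is the $d$-th homology of $\Gamma$. We let $K(\Gamma)$ be the subgroup of classes represented by cycles each of whose simplices lies in a hyperplane of $\R^d$ (Definition \ref{def:K}). We show that it accounts for all relations produced by cutting and translating, even when the cuts have arbitrary real vertices.
\end{enumerate}

Our main results are these.

\begin{theorem}[= Theorem \ref{thm:main} and Lemma \ref{lem:KD}]
Let $L,M\subset\R^d$ be lattices of equal covolume, and let $\Gamma=L+M$. They have a common polytopal fundamental domain if and only if
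\[
\omega_L-\omega_M\in K(\Gamma).
\]
We always have $d!\,K(\Gamma)\subset D(\Gamma)\subset K(\Gamma)$, and $K(\Gamma)=D(\Gamma)$ when $d=2$.
\end{theorem}

In the plane we may assume, after a linear change of coordinates, that $L=\Z^2$ and $M=A\Z^2$ with $A\in\mathrm{SL}_2(\R)$. Call an integer $2\times2$ matrix $X$ \emph{split} if both eigenvalues of $XA$ are integers. Its \emph{gap} is the absolute value of their difference. Let $g(A)\geq0$ be the greatest common divisor of all gaps.

\begin{theorem}[= Theorem \ref{thm:plane}]
The lattices $\Z^2$ and $A\Z^2$ have a common polytopal fundamental domain if and only if one of the following holds:
\begin{enumerate}
\item $g(A)=1$;
\item $g(A)=2$, and $\det(X+X')-\det X-\det X'$ is odd for some split matrices $X,X'$.
\end{enumerate}
\end{theorem}

\begin{corollary}[= Examples \ref{ex:rot2}--\ref{ex:rot3}]\label{intro:examples}
Let $L=\Z^d$ and $M=A\Z^d$ with $\det A=1$.
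\begin{enumerate}
\item If $A$ is the plane rotation by $\theta$, a common polytopal fundamental domain exists if and only if $1,\cos\theta,\sin\theta$ are linearly dependent over $\Q$.
\item It exists for every diagonal $A$.
\item For almost every $A\in\mathrm{SL}_d(\R)$, it does not exist.
\item For almost every $A\in\mathrm{SO}(3)$, it does not exist, although $4(\omega_L-\omega_M)\in D(\Gamma)$ for every $A\in\mathrm{SO}(3)$.
\end{enumerate}
\end{corollary}

In the last case the obstruction is torsion, so no real-valued additive invariant detects it. We do not require our domains to be connected, and we do not decide whether $K(\Gamma)=D(\Gamma)$ always holds for $d\geq3$.

\subsubsection*{Summary of contents}
Section 2 reduces the problem to equidecomposability and recalls the description of polytopes by chains. Section 3 contains the proofs of the two theorems. Its key step is Proposition \ref{prop:descent}, which replaces real vertices by vertices in $\Gamma$. Section 4 applies the criteria to explicit pairs of lattices.

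\section{Preliminaries on equidecomposability and chains}

By a polytope we mean a finite union of $d$-dimensional simplices in $\R^d$. Functions that agree almost everywhere are identified. Let $\cP$ be the additive group generated by the indicator functions of polytopes. A subgroup $\Gamma\subset\R^d$ acts on $\cP$ by translations. For a $\Gamma$-module $N$, we write $N_\Gamma$ for its quotient by the subgroup generated by all $\gamma n-n$.

\begin{definition}
Nonnegative functions $f,g\in\cP$ are \emph{equidecomposable}, written $f\sim g$, if
\[
f=\sum_j\one_{A_j},\qquad g=\sum_j\one_{A_j+\gamma_j}
\]
for finitely many polytopes $A_j$ and vectors $\gamma_j\in\Gamma$. We write $f\preceq g$ if $f\sim g'$ for some $g'\leq g$.
\end{definition}

Any two expressions of one function as a sum of indicators have a common refinement, obtained by cutting along all facet hyperplanes. Hence $\sim$ is an equivalence relation compatible with addition.

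From now on, $L$ and $M$ are lattices of equal covolume, $\Gamma=L+M$, and $P_L,P_M$ are fundamental parallelepipeds.

\begin{lemma}\label{lem:matching}
The lattices $L$ and $M$ have a common polytopal fundamental domain if and only if $\one_{P_L}\sim\one_{P_M}$.
\end{lemma}

\begin{proof}
Let $E$ be such a domain. Translating each piece $E\cap(P_L+\lambda)$, $\lambda\in L$, by $-\lambda$ shows that $\one_E\sim\one_{P_L}$. Likewise $\one_E\sim\one_{P_M}$.

Conversely, write $\one_{P_L}=\sum\one_{A_j}$ and $\one_{P_M}=\sum\one_{A_j+\lambda_j+\mu_j}$ with $\lambda_j\in L$ and $\mu_j\in M$. The $L$-translates of $f=\sum\one_{A_j+\lambda_j}$ sum to $1$, and so do its $M$-translates. In particular $f\leq1$, so $f$ is the indicator of a common fundamental domain.
\end{proof}

For a nonempty set $S$, let $C_*(S)$ be the normalized chain complex of tuples in $S$. Thus $C_n(S)$ is generated by the \emph{simplices} $[x_0,\dots,x_n]$ with $x_i\in S$, a simplex with two equal consecutive entries is zero, and $\partial$ is the alternating sum of the faces. The augmented complex is acyclic, since one can cone from any point.

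We use the following standard facts; see \cite[Chapters I and V]{B}.
\begin{enumerate}
\item Any two augmentation-preserving equivariant chain maps from a nonnegatively graded complex of free $\Z\Gamma$-modules to a resolution of $\Z$ are equivariantly homotopic. Both $C_*(\Gamma)$ and $C_*(\R^d)$ are free resolutions, so $C_*(\Gamma)_\Gamma\to C_*(\R^d)_\Gamma$ is an isomorphism on homology.
\item The complex $C_*(\Gamma)$ is an associative differential graded (dg) algebra under the shuffle product. The product $[x_0,\dots,x_p]\cdot[y_0,\dots,y_q]$ is a signed sum of simplices whose vertices have the form $x_i+y_j$. Multiplication by $[\gamma]$ is translation by $\gamma$.
\item There is a natural isomorphism $\Lambda^n\Gamma\cong H_n(C_*(\Gamma)_\Gamma)$ taking $u_1\wedge\dots\wedge u_n$ to the class of
\begin{equation}\label{eq:cube}
\sum_{\pi\in S_n}\operatorname{sgn}(\pi)\,[0,\;u_{\pi(1)},\;u_{\pi(1)}+u_{\pi(2)},\;\dots,\;u_1+\dots+u_n].
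\end{equation}
The same holds for every subgroup of $\Gamma$.
\end{enumerate}

\begin{definition}\label{def:K}
A simplex with vertices in $\R^d$ is \emph{flat} if they lie in an affine hyperplane. For $S\subset\R^d$, the flat simplices span a subcomplex $C_*^\flat(S)\subset C_*(S)$. We define
\[
K(\Gamma)=\operatorname{im}\bigl(H_d(C_*^\flat(\Gamma)_\Gamma)\longrightarrow H_d(C_*(\Gamma)_\Gamma)=\Lambda^d\Gamma\bigr).
\]
\end{definition}

Let $\iota\colon C_d(\R^d)\to\cP$ send a simplex to the indicator of its convex hull, multiplied by the sign of its orientation. Flat simplices go to zero. This map is surjective and equivariant. The next lemma is the well-known homological description of the polytope group; see Dupont \cite[Chapter 2]{D}. We include a proof.

\begin{lemma}\label{lem:dupont}
The kernel of $\iota$ is $\partial C_{d+1}(\R^d)+C_d^\flat(\R^d)$.
\end{lemma}

\begin{proof}
We use induction on $d$, starting from the trivial case $d=0$. For an oriented hyperplane $F$, let $\iota_F$ be the corresponding map in $F$. For a $(d-1)$-chain $y$, let $y_F$ be the part formed by the simplices that span $F$.

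With the appropriate coorientation, the jump of $\iota(z)$ across $F$ equals $\iota_F((\partial z)_F)$. This is clear if $z$ is a non-flat simplex. If $z$ is a simplex in $F$, both sides vanish by induction. Any other flat simplex has no face spanning $F$. An element of $\cP$ without jumps is zero, so $\iota\partial=0$.

Now suppose that $\iota(z)=0$. Then $\iota_F((\partial z)_F)=0$ for every $F$. By induction there are finitely many $b_F\in C_d(F)$ such that every simplex of $y=\partial(z-\sum b_F)$ has affine span of dimension at most $d-2$. The cone $c$ over $y$ from the origin is flat, and $\partial c=y$. Thus $z-\sum b_F-c$ is a cycle, and hence a boundary.
\end{proof}

Consequently $\iota$ induces a homomorphism $\Theta\colon\Lambda^d\Gamma\to\cP_\Gamma$. For a positively oriented basis of $\R^d$, the chain \eqref{eq:cube} is the standard triangulation of the parallelepiped that it spans. Therefore
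\begin{equation}\label{eq:theta}
\Theta(\omega_L)=[\one_{P_L}],\qquad\Theta(\omega_M)=[\one_{P_M}].
\end{equation}

\section{Classification of lattice pairs}

The proof has three steps.
\begin{enumerate}
\item Equality of the two classes in \eqref{eq:theta} gives an actual equidecomposition (Proposition \ref{prop:cancel}).
\item The kernel of $\Theta$ is $K(\Gamma)$ (Proposition \ref{prop:descent} and Theorem \ref{thm:main}).
\item We compare $K(\Gamma)$ with $D(\Gamma)$ and make the planar case explicit (Lemma \ref{lem:KD} and Theorem \ref{thm:plane}).
\end{enumerate}

The first step adapts Zylev's cancellation argument \cite{Z}. Since $\Gamma$ need not be dense, we use volumes of sections in place of total volume.

Assume for the moment that $\Gamma$ is not discrete. Choose coordinates $\R^d=V\times\R^k$ in which the closure of $\Gamma$ is $V\times\Z^k$, and put $e=\dim V\geq1$. Then $\Gamma\cap V$ is dense in $V$, and $\Gamma$ projects onto $\Z^k$. For $f\in\cP$ and almost every $t\in[0,1]^k$, set
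\[
m_f(t)=\sum_{n\in\Z^k}\int_Vf(v,t+n)\,dv.
\]
This is a bounded function of $t$. It is additive in $f$ and unchanged when $f$ is translated by $\Gamma$.

\begin{lemma}\label{lem:compare}
Let $f,g\in\cP$ be nonnegative. If $m_f+\varepsilon\leq m_g$ almost everywhere for some $\varepsilon>0$, then $f\preceq g$.
\end{lemma}

\begin{proof}
After cutting and translating, we may assume that $f$ and $g$ are supported in $V\times[0,1]^k$. They are constant on the cells of a finite hyperplane arrangement. The hyperplanes that are unions of translates of $V$ divide $[0,1]^k$ into convex polytopes. Subdivide these into polytopes $\Delta$ of diameter at most $\eta$. Each remaining hyperplane meets $V\times\{t\}$ in a hyperplane of $V$ that moves affinely with $t$.

Fix $\Delta$ and $0<\kappa\leq1$. Consider the boxes $Q\times\Delta$, where $Q$ runs through a cubical grid in $V$ of side $\eta$ (small boxes) or of side $(1+\kappa)\eta$ (large boxes). Both functions are constant on all but $O(\eta^{1-e})$ boxes, uniformly in $\Delta$ and $\kappa$. Take a generic $t\in\Delta$. Over $\Delta$, the function $f$ is bounded above by a sum of at most
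\[
m_f(t)\,\eta^{-e}+O(\eta^{1-e})
\]
indicators of small boxes. The function $g$ is bounded below by a sum of at least
\[
m_g(t)\,(1+\kappa)^{-e}\eta^{-e}-O(\eta^{1-e})
\]
indicators of large boxes. If $\kappa$ and $\eta$ are small enough, the second number exceeds the first for every $\Delta$. By density, any small box can be moved into any large box by an element of $\Gamma\cap V$. This proves the lemma.
\end{proof}

\begin{proposition}\label{prop:cancel}
If $[\one_{P_L}]=[\one_{P_M}]$ in $\cP_\Gamma$, then $\one_{P_L}\sim\one_{P_M}$.
\end{proposition}

\begin{proof}
If $\Gamma$ is discrete, then $L$ and $M$ have the same index $N$ in $\Gamma$. Both functions are then equidecomposable with $N\one_{P_\Gamma}$.

Suppose that $\Gamma$ is not discrete. The image of $L$ in $\Z^k$ has rank $k$, so $L$ has a basis whose first $e$ vectors lie in $V$. All fundamental parallelepipeds of $L$ are equidecomposable, and using this basis we see that $m_{\one_{P_L}}$ is a constant $c>0$. The same holds for $M$, with the same constant because the covolumes agree.

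By hypothesis there are polytopes $C_j$ and vectors $\gamma_j\in\Gamma$ with
\[
\one_{P_L}+\sum_j\one_{C_j}=\one_{P_M}+\sum_j\one_{C_j+\gamma_j}\sim\one_{P_M}+\sum_j\one_{C_j}.
\]
After subdividing, we may assume that $m_{\one_{C_j}}\leq c/3$ for all $j$. We cancel these terms one at a time. It suffices to show that
\[
f+h\sim g+h,\quad m_f\geq c,\quad m_h\leq c/3\qquad\Longrightarrow\qquad f\sim g.
\]

Refine the equidecomposition so that each piece belongs to one summand on each side. Let $f_1$ be the sum of the pieces that go from $f$ to $g$, and let $g_1$ be its image. Put $f_2=f-f_1$ and $g_2=g-g_1$. Then
\[
f_1\sim g_1,\qquad f_2\preceq h,\qquad f_2+h\sim g_2+h.
\]
It follows that $m_{f_1}\geq2c/3\geq m_h+c/3$. By Lemma \ref{lem:compare}, we have $f_1\sim h+r$ for some $r\geq0$. Hence
\[
f\sim f_2+h+r\sim g_2+h+r\sim g_2+f_1\sim g.\qedhere
\]
\end{proof}

We turn to the second step. The vertices of a dissection need not lie in $\Gamma$, and moving them into $\Gamma$ one by one destroys flatness. We instead replace each flat simplex by a whole chain. The construction assembles resolutions of stabilizers in the manner of Wall \cite{W}, and uses the shuffle product to control affine dimension.

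\begin{proposition}\label{prop:descent}
There is an augmentation-preserving $\Gamma$-equivariant chain map
\[
\rho\colon C_*^\flat(\R^d)\longrightarrow C_*^\flat(\Gamma).
\]
\end{proposition}

\begin{proof}
Let $T_*$ be the simplicial chain complex whose $p$-simplices are the flags
\[
\sigma=(F_0\subsetneq\dots\subsetneq F_p)
\]
of nonempty proper affine subspaces of $\R^d$. The stabilizer of $\sigma$ is $H_\sigma=\Gamma\cap(F_0-F_0)$, and
\begin{equation}\label{eq:dimension}
\dim F_0+p\leq d-1.
\end{equation}
We construct a complex $W_*$ and augmentation-preserving equivariant chain maps
\[
C_*^\flat(\R^d)\xrightarrow{\ s\ }T_*\xleftarrow{\ \varphi\ }W_*\xrightarrow{\ \psi\ }C_*^\flat(\Gamma),
\]
where $\varphi$ is a surjective quasi-isomorphism. The source of $s$ is free and $\ker\varphi$ is acyclic, so $s$ lifts, degree by degree, to an equivariant chain map $\tilde s$ into $W_*$. Then $\rho=\psi\tilde s$ is the required map.

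\smallskip
\noindent\textbf{Step I: the map $s$.}
To a flat simplex with affine span $F$, assign the subcomplex of flags all of whose members lie in $F$. This subcomplex is a cone with apex $F$, so its augmented chain complex is acyclic. The assignment is equivariant and respects faces. Send $[x]$ to the flag $(\{x\})$. In higher degrees, define $s$ inductively on orbit representatives by filling the image of the boundary inside the assigned subcomplex, and extend equivariantly.

\smallskip
\noindent\textbf{Step II: the complex $W_*$ and the map $\varphi$.}
For a subgroup $H\subset\Gamma$, let $R_H\subset C_*(\Gamma)$ be spanned by the simplices whose vertices lie in a single coset of $H$. This is a dg subalgebra containing $\Z\Gamma$. As a complex it is the direct sum of the $C_*(\gamma+H)$ over all cosets. Thus the natural algebra map $\epsilon_H\colon R_H\to\Z[\Gamma/H]$ is a surjective quasi-isomorphism, where the target is placed in degree zero.

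Choose one flag from each $\Gamma$-orbit. For chosen flags, write $\tau<\sigma$ if a translate of $\tau$ is a proper face of $\sigma$. In this case $H_\sigma\subset H_\tau$. Put
\[
W_*=\bigoplus_\sigma R_{H_\sigma}e_\sigma,\qquad\deg e_\sigma=\dim\sigma,\qquad\varphi(re_\sigma)=\epsilon_{H_\sigma}(r)\,\sigma,
\]
and let $W_{<\sigma}$ be the sum of the terms with $\tau<\sigma$. We define the differential by
\begin{equation}\label{eq:differential}
\partial(re_\sigma)=(\partial r)e_\sigma+(-1)^{\deg r}r\,w_\sigma,
\end{equation}
where the cycles $w_\sigma\in W_{<\sigma}$ are chosen by induction on $\dim\sigma$. For $\dim\sigma=0$ we take $w_\sigma=0$.

Suppose that the differential is defined on $W_{<\sigma}$. This complex is a dg module over $R_{H_\sigma}$, because $R_{H_\sigma}\subset R_{H_\tau}$ for all $\tau<\sigma$. The map $\varphi$ sends it onto the subcomplex $T_{<\sigma}$ spanned by the translates of the proper faces of $\sigma$. Filter both complexes by the dimension of flags. On the graded pieces, $\varphi$ is a sum of shifts of the maps $\epsilon_{H_\tau}$. Hence $W_{<\sigma}\to T_{<\sigma}$ is a surjective quasi-isomorphism, and the cycle $\partial\sigma$ lifts to a cycle $w_\sigma$.

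With this choice, \eqref{eq:differential} gives $\partial^2=0$ by the Leibniz rule. It also gives $\varphi\partial=\partial\varphi$, because $\varphi(rw_\sigma)=\epsilon_{H_\sigma}(r)\,\partial\sigma$. This completes the induction. The same filtration shows that $\varphi\colon W_*\to T_*$ is a surjective quasi-isomorphism.

\smallskip
\noindent\textbf{Step III: the map $\psi$.}
We first define $\psi$ with values in $C_*(\Gamma)$, by
\[
\psi(re_\sigma)=r\cdot c_\sigma,\qquad c_\sigma\in C_{\dim\sigma}(\Gamma).
\]
For $\dim\sigma=0$, take $c_\sigma=[0]$. In general $\psi(w_\sigma)$ is already defined. It is a cycle, and it has augmentation zero if $\dim\sigma=1$. Choose $c_\sigma$ with $\partial c_\sigma=\psi(w_\sigma)$. By associativity, $\psi$ is $R_{H_\sigma}$-linear on $W_{<\sigma}$. So \eqref{eq:differential} and the Leibniz rule show that $\psi$ is a chain map.

It remains to check that the image is flat. Let $\sigma=(F_0\subsetneq\dots\subsetneq F_p)$. The vertices of a simplex occurring in $r\cdot c_\sigma$ lie in the sum of a coset of $H_\sigma$ and a set of at most $p+1$ points. Their affine span has dimension at most $\dim F_0+p$. By \eqref{eq:dimension}, the simplex is flat.
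\end{proof}

\begin{theorem}\label{thm:main}
The kernel of $\Theta$ is $K(\Gamma)$. The lattices $L$ and $M$ have a common polytopal fundamental domain if and only if $\omega_L-\omega_M\in K(\Gamma)$.
\end{theorem}

\begin{proof}
Since $\iota$ vanishes on flat simplices, $K(\Gamma)\subset\ker\Theta$. Conversely, suppose that $\Theta(\omega)=0$. Choose $z\in C_d(\Gamma)$ whose image in $C_*(\Gamma)_\Gamma$ is a cycle representing $\omega$. As $\iota$ is surjective, we can write
\[
\iota(z)=\sum_j\iota(\gamma_jz_j-z_j),\qquad z_j\in C_d(\R^d),\quad\gamma_j\in\Gamma.
\]
By Lemma \ref{lem:dupont}, the cycle $z$ is homologous in $C_*(\R^d)_\Gamma$ to a cycle $f$ of the subcomplex $C_*^\flat(\R^d)_\Gamma$.

Regarded as maps $C_*^\flat(\R^d)\to C_*(\R^d)$, the inclusion and $\rho$ are equivariantly homotopic. Thus $z$ is homologous to $\rho(f)$ in $C_*(\R^d)_\Gamma$, and hence also in $C_*(\Gamma)_\Gamma$. This proves that $\omega\in K(\Gamma)$.

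Equidecomposable functions have the same class in $\cP_\Gamma$. So by Lemma \ref{lem:matching}, Proposition \ref{prop:cancel} and \eqref{eq:theta}, a common polytopal fundamental domain exists exactly when $\Theta(\omega_L-\omega_M)=0$.
\end{proof}

\begin{lemma}\label{lem:KD}
We have $d!\,K(\Gamma)\subset D(\Gamma)\subset K(\Gamma)$. Moreover, $K(\Gamma)=D(\Gamma)$ in each of the following cases:
\begin{enumerate}
\item $d=2$;
\item $d=3$, and $\Gamma\cap\ell$ is cyclic for every line $\ell$ through the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
For a degenerate wedge the cycle \eqref{eq:cube} is flat, so $D(\Gamma)\subset K(\Gamma)$. The map
\[
[x_0,\dots,x_d]\longmapsto(x_1-x_0)\wedge\dots\wedge(x_d-x_0)
\]
is translation invariant and vanishes on boundaries. By \eqref{eq:cube}, it induces multiplication by $d!$ on $\Lambda^d\Gamma$. It takes flat simplices to degenerate wedges, so $d!\,K(\Gamma)\subset D(\Gamma)$.

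For a subgroup $H\subset\Gamma$, regard $B(H)=C_*(H)_H$ as a subcomplex of $B(\Gamma)$. Let $f\in B(\Gamma)$ be a flat $d$-cycle. Write $f=\sum f_U$, where the $U$ are distinct linear hyperplanes and $f_U\in B(\Gamma\cap U)$. A simplex whose affine span has dimension $d-1$ belongs to only one of these subcomplexes. Since $\partial f=0$, every simplex of $\partial f_U$ has affine span of dimension at most $d-2$.

If $d=2$, this means that $\partial f_U=0$, because our chains are normalized. So $f_U$ represents an element of $\Lambda^2(\Gamma\cap U)\subset D(\Gamma)$.

In the second case, $\partial f_U$ is a $2$-cycle made of collinear simplices. In positive degrees, the collinear simplices of any $B(H)$ span $\bigoplus_\ell B(H\cap\ell)$. By hypothesis this complex has no homology in degrees at least two. Therefore $\partial f_U=\partial g_U$ for a collinear chain $g_U\in B(\Gamma\cap U)$. The sum $\sum g_U$ is a collinear $3$-cycle, so it is a boundary. Thus $f$ is homologous to the sum of the cycles $f_U-g_U$, whose classes lie in $\Lambda^3(\Gamma\cap U)\subset D(\Gamma)$.
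\end{proof}

In the plane, $\omega_L$ is essentially the Kenyon--Smillie $J$-invariant of the torus $\R^2/L$, and the elements of $\Lambda^2(\Gamma\cap\ell)$ are of the type of Sah--Arnoux--Fathi invariants of interval exchanges; see \cite{KS}. We now decide when $\omega_L-\omega_M$ is a sum of such elements. Put
\[
\mu(X,X')=\det(X+X')-\det X-\det X'.
\]

\begin{theorem}\label{thm:plane}
Let $A\in\mathrm{SL}_2(\R)$. The lattices $\Z^2$ and $A\Z^2$ have a common polytopal fundamental domain if and only if either $g(A)=1$, or $g(A)=2$ and $\mu(X,X')$ is odd for some split matrices $X,X'$.
\end{theorem}

\begin{proof}
Let $e_1,e_2$ be the standard basis of $L=\Z^2$, and let $f_1,f_2\in M$ be the columns of $A$. We work in the abstract direct sum $L\oplus M$, with the sum map $\pi\colon L\oplus M\to\Gamma$. Let $\widetilde D\subset\Lambda^2(L\oplus M)$ be generated by the wedges $x\wedge y$ with $\det(\pi x,\pi y)=0$. It maps onto $D(\Gamma)$, and it contains $\ker\Lambda^2\pi=\ker\pi\wedge(L\oplus M)$. By Theorem \ref{thm:main} and Lemma \ref{lem:KD}, the domain exists if and only if
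\[
h=e_1\wedge e_2-f_1\wedge f_2\in\widetilde D.
\]

Identify a triple $(\alpha,\beta,X)$, consisting of two integers and an integer matrix, with
\[
v=\alpha\,e_1\wedge e_2+\beta\,f_1\wedge f_2+e_2\wedge(x_{11}f_1+x_{21}f_2)-e_1\wedge(x_{12}f_1+x_{22}f_2).
\]
The area homomorphism $x\wedge y\mapsto\det(\pi x,\pi y)$ takes $v$ to $\alpha+\beta-\tr(XA)$. By the Pl\"ucker relation, $v$ is a wedge of two elements of $L\oplus M$ if and only if
\[
\Pf(v):=\alpha\beta-\det X=0.
\]
Since $\det A=1$, the generators of $\widetilde D$ are exactly the triples in which $X$ is split and $\alpha,\beta$ are the eigenvalues of $XA$. The bilinear form associated with $\Pf$ is
\[
\langle v,v'\rangle=\Pf(v+v')-\Pf(v)-\Pf(v')=\alpha\beta'+\alpha'\beta-\mu(X,X').
\]

Write $g=g(A)$. We have $h=(1,-1,0)$ and $(\alpha,\beta,X)-(\beta,\alpha,X)=(\alpha-\beta)h$. Hence $gh\in\widetilde D$. On the other hand, $\alpha-\beta\in g\Z$ on all of $\widetilde D$, so $h\in\widetilde D$ forces $g\in\{1,2\}$. It remains to treat $g=2$. In this case $\alpha\equiv\beta\pmod2$ on $\widetilde D$.

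Suppose that $\mu$ is even on all pairs of split matrices. Then $\det$ is additive modulo $2$ on the group that they generate. Every generator of $\widetilde D$ satisfies $\det X=\alpha\beta\equiv\alpha\pmod2$, so $\det X\equiv\alpha\pmod2$ on all of $\widetilde D$. This fails for $h$, and so $h\notin\widetilde D$.

Otherwise there are generators $v,v'$ for which $s=\langle v,v'\rangle$ is odd. Put
\[
u=sh-\langle h,v'\rangle v-\langle h,v\rangle v',\qquad w=su+sv-\Pf(u)\,v'.
\]
The element $u$ is orthogonal to $v$ and $v'$. Therefore $\Pf(w)=s^2\Pf(u)-s^2\Pf(u)=0$. Moreover $w$ has area zero, because $h,v,v'$ do. Thus $w\in\widetilde D$. Since $w\equiv s^2h$ modulo $\Z v+\Z v'$, we get $s^2h\in\widetilde D$. Together with $2h\in\widetilde D$, this gives $h\in\widetilde D$.
\end{proof}

\section{Examples}

Throughout this section $L=\Z^d$ has standard basis $e_i$, and $M=A\Z^d$ has basis $f_i=Ae_i$, with $\det A=1$. By a \emph{domain} we mean a common polytopal fundamental domain.

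\begin{example}[Rotations of the square lattice]\label{ex:rot2}
Let $A$ be the rotation by $\theta$. Then
\[
\tr(XA)=(x_{11}+x_{22})\cos\theta+(x_{12}-x_{21})\sin\theta.
\]
The matrices $X_1=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $X_2=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ are split with gap $2$, since each $X_iA$ is a reflection. So $g(A)$ divides $2$.

Suppose that $1,\cos\theta,\sin\theta$ are linearly independent over $\Q$. Then every split $X$ is symmetric and traceless, and $\tr(XA)=0$. All gaps are therefore even. Since $\det X=-x_{11}^2-x_{12}^2$, the form $\mu$ is even on split matrices. There is no domain.

Suppose instead that $p\cos\theta+q\sin\theta=n$ for integers with $\gcd(p,q,n)=1$. The matrix $X=\left(\begin{smallmatrix}p&q\\0&0\end{smallmatrix}\right)$ is split with gap $|n|$. If $n$ is odd, then $g(A)=1$. If $n$ is even, then one of $\mu(X,X_1)=-p$ and $\mu(X,X_2)=-q$ is odd. In both cases a domain exists.

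For instance, there is a domain for $30^\circ$ and for $45^\circ$, and none for $36^\circ$.
\end{example}

\begin{example}[Diagonal matrices]
Let $A=\operatorname{diag}(a_1,\dots,a_d)$, and take indices modulo $d$. The vectors $f_i-e_{i+1}$ have determinant $a_1\cdots a_d-1=0$, so their wedge is degenerate. Its expansion consists of $\omega_M$, of $-\omega_L$, and of mixed terms. Each mixed term contains both $e_j$ and $f_j$ for some $j$, and is therefore degenerate. Hence $\omega_L-\omega_M\in D(\Gamma)$, and a domain exists.
\end{example}

\begin{example}[Generic pairs]
Suppose that the minors of $A$ of orders $0,\dots,d-1$ are linearly independent over $\Q$, where the minor of order $0$ is $1$. This holds for almost every $A\in\mathrm{SL}_d(\R)$, since a nonzero polynomial of degree less than $d$ cannot vanish on the irreducible hypersurface $\det=1$.

Then $\Gamma=L\oplus M$. The determinant map $\Lambda^d\Gamma\to\R$ sends the standard basis to the minors of $A$, up to sign. So its kernel is $\Z(\omega_L-\omega_M)$. For $\lambda\in L$ and $\nu\in M$ not both zero,
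\[
(\lambda+\nu)\wedge(\omega_L-\omega_M)=\nu\wedge\omega_L-\lambda\wedge\omega_M\neq0,
\]
because $d\geq2$. Thus no nonzero multiple of $\omega_L-\omega_M$ is a wedge of $d$ vectors. It follows that $D(\Gamma)=0$, and then $K(\Gamma)=0$ by Lemma \ref{lem:KD}. There is no domain.
\end{example}

\begin{example}[Rotations of the cubic lattice]\label{ex:rot3}
Let $A\in\mathrm{SO}(3)$. For each of the four matrices $B=\operatorname{diag}(b_1,b_2,b_3)$ with $b_i=\pm1$ and $\det B=1$, the rotation $AB$ has an axis. So $\bigwedge_i(e_i-b_if_i)$ is degenerate. Adding these four wedges gives
\[
4(\omega_L-\omega_M)\in D(\Gamma).
\]

Now assume that $1$ and the nine entries of $A$ are linearly independent over $\Q$. This holds almost everywhere, because $\mathrm{SO}(3)$ is a connected analytic manifold that lies in no affine hyperplane. Then $\Gamma=L\oplus M$, and every element of $\Lambda^3\Gamma$ has a unique expression
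\[
\alpha\,\omega_L+\beta\,\omega_M+\sum_{i,j}Y_{ij}\,e_{i+1}\wedge e_{i+2}\wedge f_j+\sum_{i,j}Z_{ij}\,e_i\wedge f_{j+1}\wedge f_{j+2},
\]
with indices modulo $3$. Its determinant is $\alpha+\beta+\sum(Y_{ij}+Z_{ij})A_{ij}$.

For the wedge of the columns of $U+AV$, where $U,V$ are integer matrices, we have
\[
\alpha=\det U,\quad\beta=\det V,\quad Y=(\cof U)V^{T},\quad Z=U(\cof V)^{T}.
\]
Hence $YZ^T=\alpha\beta I$. If the wedge is degenerate, then $\beta=-\alpha$ and $Z=-Y$, so that
\begin{equation}\label{eq:orthogonal}
YY^T=\alpha^2I.
\end{equation}
In particular $\alpha+Y_{11}+Y_{12}+Y_{13}$ is even on $D(\Gamma)$. It is odd on $\omega_L-\omega_M$.

Equation \eqref{eq:orthogonal} also shows that a degenerate wedge with $\alpha=0$ vanishes. Suppose that $x,y\in\Gamma$ were parallel in $\R^3$ with $x\wedge y\neq0$. Then $x\wedge y\wedge\Gamma$ would be a group of rank four consisting of degenerate wedges, and $\alpha$ would be injective on it. This is impossible. So $\Gamma$ meets every line through the origin in a cyclic group, and $K(\Gamma)=D(\Gamma)$ by Lemma \ref{lem:KD}. There is no domain.
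\end{example}

\begin{example}[The square and hexagonal lattices]
Let
\[
A=\begin{pmatrix}t&t/2\\0&1/t\end{pmatrix},\qquad t=(4/3)^{1/4},
\]
so that $M$ is a hexagonal lattice of covolume one. The numbers $1,t,1/t$ are linearly independent over $\Q$. Thus a split matrix has the form $X=\left(\begin{smallmatrix}u&w\\-2u&0\end{smallmatrix}\right)$, and $\tr(XA)=0$. The eigenvalues of $XA$ are $\pm k$ with $k^2=-2uw$. So $k$ is even, and every gap is divisible by $4$. By Theorem \ref{thm:plane}, there is no domain.
\end{example}

\end{document}
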